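\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cY{\mathcal Y}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Integers without divisors\\ from an arbitrary set of residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of residue classes modulo $q$, where both $A$ and $q$ may vary with $x$. We show that the number of $n\le x$ with no divisor $d>1$ in $A$ is given by an explicit sum over subgroups of $(\Z/q\Z)^*$, up to a factor whose size is best possible. For a wide range of moduli, including all $q\le(\log x)^C$, we obtain an asymptotic formula whenever this number exceeds $x/(\log x)^{1-\eps}$. Both results come from a theorem on random subset sums that holds for every subset of every finite abelian group.
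\end{abstract}

\section{Introduction}

Given a modulus $q\ge3$ and a set $A\subseteq\Z/q\Z$, put
$$
\cN(q,A)=\{n\ge1~:~d\bmod q\notin A\text{ whenever }d\mid n\text{ and }d>1\},
$$
and let $\cN(x;q,A)$ count the members of this set up to $x$.

Banks, Friedlander and Luca~\cite{BFL} found the asymptotic size of $\cN(x;q,A)$ when $q$ is a fixed prime and $A$ is a single class. They closed by proposing, among other things, three extensions: to a modulus that grows with $x$, to sets of classes, and to composite moduli. Narkiewicz and Radziejewski~\cite{NR} later dealt with one class to a fixed composite modulus. We take up the three problems together, with no assumption on the structure of $A$.

An integer may avoid $A$ because it has few prime factors, or because its prime factors lie in a subgroup that misses $A$. More generally, it may have $k$ prime factors, all from a subgroup in which $A$ has density below $2^{-k}$. Our first theorem says that this accounts for the whole count, apart from a small factor. Write
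$$
L=\log\log x,\qquad G=(\Z/q\Z)^*,\qquad \delta(H)=\frac{|A\cap H|}{|H|}
$$
for subgroups $H$ of $G$. Call $H$ \emph{large} if $[G:H]\le\sqrt L$, and call it \emph{$k$-sparse} if it is large and
$$
[G:H]\,\delta(H)\le2^{-k}.
$$
Let $\cM_k$ be the set of $k$-sparse subgroups that are maximal under inclusion, and put
\begin{equation}\label{eq:Z0}
Z_0=\sum_{k\ge0}\frac{L^k}{k!}\sum_{H\in\cM_k}[G:H]^{-k}.
\end{equation}

\begin{theorem}\label{thm:all}
Let $x$ be large, let $3\le q\le\exp(\sqrt{\log x})$, and let $A$ be any set of residue classes modulo $q$ with $\delta(G)\le1-1/L$. Then
$$
\cN(x;q,A)=\frac{x}{\log x}\,Z_0\exp\Big(O\big(\sqrt{\log\log x}+\log\log q\big)\Big),
$$
where the implied constant is absolute.
\end{theorem}

Neither term in the error can be reduced, as we show in Section~\ref{sec:rem}. The condition on $\delta(G)$ is needed only for the lower bound, where it ensures that $\cN(q,A)$ contains enough primes.

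An asymptotic formula must also take account of the small prime factors of $n$, and of a few large ones lying outside the subgroup. Fix $\eps\in(0,1)$ and put $y=\exp((\log x)^{\eps/3})$. Let $\pi_k(v,y)$ be the number of integers up to $v$ that are products of $k$ distinct primes exceeding $y$. This function does not involve $q$ or $A$; for its asymptotic behavior see~\cite{Al}. For $m\ge1$ put
$$
A_m=\{g\in G~:~dg\in A\text{ for some }d\mid m\}.
$$
Given a subgroup $H$, let $\cE(H)$ be the set of tuples $E=(e_1,\ldots,e_b)$, $b\ge0$, of nontrivial cosets of $H$ whose set of subproducts, the empty one included, has trivial stabilizer in $G/H$. Such a tuple has length $b<[G:H]$, by Lemma~\ref{lem:sub} below. For $B\subseteq G$ define
$$
\sigma_B(E)=\frac1{|H|}\sum_{I\subseteq\{1,\ldots,b\}}\Big|B\cap\prod_{i\in I}e_i\Big|
$$
and
\begin{equation}\label{eq:Fk}
F_k(B)=\sum_{[G:H]\le6/\eps}\ \sum_{E\in\cE(H)}\binom kb[G:H]^{-k}\exp\big(-2^{k-b}\sigma_B(E)\big).
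\end{equation}

\begin{theorem}\label{thm:asym}
Let $x\to\infty$, and let $q\ge3$ vary so that $\omega(q)+\log\log q=o(\log\log x)$. Then, uniformly for all $A\subseteq\Z/q\Z$,
$$
\cN(x;q,A)=(1+o(1))\sum_{\substack{m\in\cN(q,A)\\ p\mid m\,\Rightarrow\,p\le y}}\ \sum_{k\ge0}\pi_k(x/m,y)\,F_k(A_m)+O\Big(\frac{x}{(\log x)^{1-\eps}}\Big).
$$
\end{theorem}

The hypothesis holds for all $q\le(\log x)^C$, and for all primes $q\le\exp((\log x)^{o(1)})$. The tuples $E$ play the part of the extremal multisets in~\cite{BFL}.

Both theorems rest on a statement about groups. Let $G$ now be any finite abelian group, written additively, let $A\subseteq G$, and let $L$ be a large real number. The definitions leading to~\eqref{eq:Z0} still make sense. A sequence \emph{avoids} $A$ if none of its nonempty subsums lies in $A$. Let $\alpha_k$ be the probability that $k$ independent uniform elements of $G$ avoid $A$, and put
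$$
Z=Z(L)=\sum_{k\ge0}\alpha_k\frac{L^k}{k!}.
$$
Thus $e^{-L}Z$ is the probability of avoidance when the length is a Poisson variable of mean $L$.

\begin{theorem}\label{thm:group}
For every finite abelian group $G$ and every $A\subseteq G$,
$$
Z=Z_0\exp\big(O(\sqrt L)\big).
$$
Moreover, apart from sequences contributing at most $e^{-\sqrt L}Z$ to $Z$, every sequence avoiding $A$ has a subsequence that omits $O(\sqrt L)$ terms and lies in a $k$-sparse subgroup, where $k$ is the length of the subsequence. The implied constants are absolute.
\end{theorem}

We record three consequences. Put $\Phi(u)=u\log u-u+1$ for $0\le u\le1$, with $\Phi(0)=1$, and $\Phi(u)=0$ for $1\le u\le\infty$.

\begin{cor}\label{cor:exp}
Suppose that $\omega(q)+\log\log q=o(L)$ and $\delta(G)\le1-1/L$. Define $u_H\in[0,\infty]$ by $\delta(H)=2^{-u_HL}$. Then $\cN(x;q,A)=x(\log x)^{-\theta+o(1)}$, where
$$
\theta=1-\max_{H\le G}\frac{1-\Phi([G:H]\,u_H)}{[G:H]}.
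$$
\end{cor}

This is proved in Section~\ref{sec:pf1}. For one reduced class $a$ to a modulus $q=(\log x)^{\lambda+o(1)}$ it gives $\theta=\min\{\Phi(\lambda/\log2),\,1-1/P\}$, where $P$ is the least index of a subgroup not containing $a$, and $P=\infty$ if $a=1$. At $\lambda=0$ this is the exponent found in~\cite{BFL}, and it vanishes from $\lambda=\log2$ onwards.

\begin{cor}\label{cor:even}
If, in Theorem~\ref{thm:all}, every large subgroup has $\delta(H)\ge\delta(G)/2$, then
$$
\cN(x;q,A)=\frac{x}{\log x}\exp\big(O(\sqrt L+\log\log q)\big)\sum_{2^k\delta(G)\le1}\frac{L^k}{k!}.
$$
\end{cor}

\begin{proof}
If a subgroup is $k$-sparse then so is $G$.
\end{proof}

By the P\'olya--Vinogradov inequality, this applies when $q$ is prime and $A$ is an interval of length between $C\sqrt{Lq}\log q$ and $q/2$, with $C$ a large constant.

\begin{cor}\label{cor:zsf}
An abelian group of order $n$ has at most $\exp(O(\sqrt n))$ zero-sum-free subsets.
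\end{cor}

\begin{proof}
Take $A=\{0\}$ and $L=n$. Each zero-sum-free subset contributes $1$ to $Z$. We have $\cM_k=\{G\}$ if $2^k\le n$, and $\cM_k$ is empty otherwise. Hence $Z_0=\exp(O(\log^2n))$.
\end{proof}

Partitions into distinct parts show that this is sharp for cyclic groups. It contains Szemer\'edi's theorem~\cite{Sz} that a zero-sum-free set has $O(\sqrt n)$ elements. For prime $n$, Nguyen and Vu~\cite{NV} found the constant in the exponent.

\medskip

Earlier work with a growing modulus has mostly concerned typical integers. Erd\H os~\cite{E} proved that almost all $n\le x$ have a divisor in every reduced class when $q\le(\log x)^{\log2-\eps}$, using his work with R\'enyi~\cite{ER} on random subset sums. The transition was studied by Erd\H os and Hall~\cite{EH1}, Hall~\cite{Ha} and de la Bret\`eche~\cite{B}. Poisson laws for random subset sums are due to Erd\H os and Hall~\cite{EH2} and to Ma and Tang~\cite{MT}, and Lemma~\ref{lem:poisson} adapts their moment method. Our problem concerns events whose probability is exponentially small in the number of prime factors, and the difficulty is to show that no unexpected configuration is as likely as those in~\eqref{eq:Z0}. The closest precedent is in the theory of binary quadratic forms of growing discriminant, in the work of Blomer and Granville~\cite{BG} and of Bourgain and Fuchs~\cite{BF}. The latter paper covers sets whose subset sums miss part of a group by a small family of containers. Lemma~\ref{lem:cont} is a result of that kind. Its proof uses the selection procedure of Kleitman and Winston~\cite{KW} to encode a sequence by a partition, and this is the source of the sharp error $\sqrt L$.

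\medskip

As usual, $\omega(n)$ is the number of distinct prime factors of $n$, and $\varphi$ is Euler's function. Implied constants are absolute, except that they may depend on parameters described as fixed. Neither they nor the terms $o(1)$ depend on $A$.

\section{Preliminary results}

\subsection{Combinatorial results}

In this subsection and the next, $G$ is a finite abelian group written additively, $L$ is large, and $Q=\sqrt L$. For a sequence $X=(x_1,\ldots,x_k)$ we write $|X|=k$ and $x_I=\sum_{i\in I}x_i$, and $\Sigma(X)$ is the set of all $x_I$, including $x_\varnothing=0$. The \emph{weight} of $X$ is
$$
w(X)=\frac1{k!}\Big(\frac L{|G|}\Big)^k,
$$
so that $Z$ is the total weight of the sequences avoiding $A$. For $S\subseteq G$ put $\delta_S(H)=|S\cap H|/|H|$. For a subgroup $H$, let $K(X,H)$ be the stabilizer of $\Sigma(X)+H$. Clearly
$$
H\subseteq K(X,H)\subseteq\Sigma(X)+H.
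$$

We begin with two known facts. The second is a weak form of a lemma of Olson~\cite{Ol}.

\begin{lemma}\label{lem:sub}
Let $|X|=k$ and let $H$ have index $P$. Then:
\begin{itemize}
\item[$(i)$] each coset of $H$ in $\Sigma(X)+H$ contains $x_I$ for at least $2^{k-P+1}$ sets $I$;
\item[$(ii)$] fewer than $P$ terms of $X$ lie outside $K(X,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in $G/H$ and adjoin the terms one at a time. Each term either enlarges the set of subsums or stabilizes it. There are at most $P-1$ terms of the first kind, and they do not decrease the least number of representations of a subsum. A term of the second kind at least doubles that number. It also stabilizes every later set of subsums, so it lies in $K(X,H)$.
\end{proof}

\begin{lemma}\label{lem:olson}
Let $\Gamma\ne\varnothing$ generate a finite abelian group $H$, and let $D\subseteq H$. Then some $g\in\Gamma$ satisfies
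$$
|(D-g)\setminus D|\ge\tfrac1{18}\min\{|\Gamma|,\,|D|,\,|H\setminus D|\}.
$$
\end{lemma}

\begin{proof}
The function $\Delta(g)=|(D-g)\setminus D|$ is even and subadditive, and is unchanged when $D$ is replaced by its complement. So we may assume that $1\le s=|D|\le|H|/2$. Let $B_j$ be the set of sums of at most $j$ elements of $\Gamma\cup-\Gamma$, and put $n=\lceil2s/|\Gamma|\rceil$. If $B_{3n}\ne H$, there are elements of word length exactly $0,3,\ldots,3n-3$, and the translates of $B_1$ by these are disjoint subsets of $B_{3n}$. In either case $|B_{3n}|\ge2s$. Since $\sum_h|D\cap(D-h)|=s^2$, some $h\in B_{3n}$ has $\Delta(h)\ge s/2$. Hence some $g\in\Gamma$ has $\Delta(g)\ge s/(6n)$. Finally, $n\le3s/\min\{s,|\Gamma|\}$.
\end{proof}

The next lemma shows that the sequences which get no help from a subgroup have small total weight.

\begin{lemma}\label{lem:cont}
Let $S\subseteq G$ and $t\ge0$. Let $\cY$ be the set of sequences $Y$ that avoid $S$ and have the following property: for every large subgroup $H$, of index $P$ say, either $\delta_S(H)\ge2^{-3P-t}$, or fewer than $P$ terms of $Y$ lie in $H$. Then
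$$
\sum_{Y\in\cY}2^{|Y|}w(Y)\le\exp\big(O(Q+t\log^2L)\big).
$$
\end{lemma}

\begin{proof}
We first remove repetitions. Let $\Omega=G\times\{1,\ldots,N\}$, let $\pi:\Omega\to G$ be the projection, and put $z=2L/|\Omega|$. A sequence of length $j$ has at least $N(N-1)\cdots(N-j+1)$ lifts with distinct entries. Letting $N\to\infty$, we see that it suffices to prove the stated bound, uniformly in $N$, for $\sum_Uz^{|U|}$. Here $U$ runs over the subsets of $\Omega$ whose projections, taken with multiplicity, belong to $\cY$.

We process the elements of $U$ one at a time. We maintain a set $D\subseteq G$, and a set $\Gamma\subseteq\Omega$ that contains the unprocessed elements of $U$. Initially $D=S$ and $\Gamma=\pi^{-1}(G\setminus S)$. One step runs as follows.

Let $H$ be the subgroup generated by $\pi(\Gamma)$, and for $g\in H$ put
$$
\Delta(g)=|((D\cap H)-g)\setminus D|.
$$
List $\Gamma$ in decreasing order of $\Delta\circ\pi$, breaking ties by a fixed order on $\Omega$. Let $u$ be the first element of $U$ in the list, and let $\Gamma^*$ consist of $u$ and everything after it. Record the number $n=|\Gamma^*|$. Then replace $D$ by $D\cup(D-\pi(u))$, and replace $\Gamma$ by the set of elements of $\Gamma^*\setminus\{u\}$ whose projections lie outside the new $D$.

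At every stage $D=S-\Sigma(Y')$, where $Y'$ consists of the terms already processed. Since the whole sequence avoids $S$, no unprocessed element of $U$ is ever discarded. The recorded numbers are strictly decreasing. They determine $U$, because each one identifies $u$ in a list that is known from the previous steps.

Assign to $n$ the cost $c(n)=2\max\{0,\log(Qn/|\Omega|)\}$. If the recorded numbers always have total cost at most $C$, then
\begin{align*}
\sum_Uz^{|U|}&\le e^C\prod_{n\le|\Omega|}\big(1+ze^{-c(n)}\big)\\
&\le\exp\Big(C+2L\int_0^1\min\{1,(Q\gamma)^{-2}\}\,d\gamma\Big)\le e^{C+4Q}.
\end{align*}
It remains to show that we may take $C\ll Q+t\log^2L$.

Only steps with $\gamma=n/|\Omega|>1/Q$ have a cost. At such a step
\begin{equation}\label{eq:gamma}
|H|\ge|H\setminus D|\ge|\pi(\Gamma^*)|\ge\gamma|G|.
\end{equation}
So $H$ is large, of index $P$ say, and the cost is at most $2\log(Q/P)$. The groups $H$ that occur form a decreasing chain. Fix one of them, and consider the steps of positive cost at which it occurs.

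If fewer than $P$ terms of the sequence lie in $H$, there are fewer than $P$ such steps. Otherwise $|D\cap H|\ge2^{-3P-t}|H|$ throughout. At each of these steps, except possibly the last, $\pi(\Gamma^*)$ generates $H$. As $\pi(u)$ maximizes $\Delta$ on $\pi(\Gamma^*)$, Lemma~\ref{lem:olson} and~\eqref{eq:gamma} show that $|D\cap H|$ increases by at least
$$
\tfrac1{18}\min\{\gamma|G|,\,|D\cap H|\}.
$$
The minimum is attained by $|D\cap H|$ at only $O(P+t)$ steps. Over the other steps $\sum\gamma\le18/P$, and since $c(n)\le2Q\gamma$ these cost at most $36Q/P$ together.

The cost attached to $H$ is therefore $O((P+t)\log(Q/P)+Q/P)$. The index at least doubles from one member of the chain to the next, so the total is $O(Q+t\log^2L)$.
\end{proof}

\subsection{Algebraic results}

Fix $A\subseteq G$. The number of large subgroups is not bounded in terms of $L$, but those which matter for $A$ can be found by descending along large Fourier coefficients, as in Roth's method.

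\begin{lemma}\label{lem:tree}
Let $k\ge0$ and $\vartheta=2^{-k-1}/Q$. There is a family $\cT_k$ of large subgroups such that:
\begin{itemize}
\item[$(i)$] every large $K$ with $\delta(K)\ge\vartheta$ is contained in some $J\in\cT_k$ with $\delta(J)\le2\delta(K)$;
\item[$(ii)$] $\cM_k\subseteq\cT_k$;
\item[$(iii)$] for every large $H$ and $0\le s\le k$,
$$
\sum_{J\in\cT_k}[H:H\cap J]^{-(k-s)}\le\exp\big(O((s+\log L)\log L)\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
For a character $\chi$ of a subgroup $J$, put $a_J(\chi)=|J|^{-1}\sum_{a\in A\cap J}\chi(a)$. If $\delta(J)\ge\vartheta$, the \emph{children} of $J$ are the large subgroups of the form $\ker\chi$, where $\chi\ne1$ and $|a_J(\chi)|\ge\delta(J)/(2Q)$. Otherwise $J$ has no children. By Parseval's identity, $J$ has at most $4Q^2/\vartheta=8Q^32^k$ children. Let $\cT_k$ consist of $G$ and its descendants.

Suppose that $K\subseteq J$ is large, $\delta(J)\ge\vartheta$ and $\delta(J)>2\delta(K)$. Then $\delta(K)-\delta(J)$ is the sum of $a_J(\chi)$ over the fewer than $Q$ nontrivial characters of $J/K$. Hence some child of $J$ contains $K$. Starting at $G$ and descending for as long as $\delta(J)>2\delta(K)$, we obtain $(i)$.

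If $K\in\cM_k$ and $J$ properly contains $K$, then
$$
[G:J]\,\delta(J)>2^{-k}\ge[G:K]\,\delta(K).
$$
So $\delta(J)\ge\vartheta$ and $\delta(J)>2\delta(K)$. The descent therefore reaches $K$, which gives $(ii)$.

At most $[J:H\cap J]\le Q$ characters of $J$ are trivial on $H\cap J$. For any other character, the kernel $J'$ has $[H:H\cap J']\ge2[H:H\cap J]$. Thus the terms in $(iii)$ belonging to the children of $J$ add up to at most $Q+8Q^32^s$ times the term belonging to $J$. There are $O(\log L)$ generations, and $(iii)$ follows.
\end{proof}

The following is a high moment version of the variance computation in~\cite{ER}.

\begin{lemma}\label{lem:energy}
Let $B$ be a subset of density $\beta>0$ in a finite abelian group $J$. Let $x_1,\ldots,x_n$ be independent and uniform in a subgroup of index at most $Q$ in $J$, and put
$$
f=2^{-n}\sum_{I\subseteq\{1,\ldots,n\}}1_{B-x_I},\qquad\nu=\frac{|J|}{|B|^2}\sum_{g\in J}f(g)^2.
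$$
Then $(\E\nu^p)^{1/p}\le2^{-n}/\beta+2^pQ$ for every integer $p\ge1$.
\end{lemma}

\begin{proof}
Let $f_j$ and $\nu_j$ be formed with the first $j$ elements, so that $\nu_0=1/\beta$. We have $\nu_{j+1}=(\nu_j+c(x_{j+1}))/2$, where
$$
c(h)=\frac{|J|}{|B|^2}\sum_gf_j(g)f_j(g+h).
$$
Here $0\le c\le\nu_j$. The mean of $c$ over $J$ is $1$, so its mean over the subgroup is at most $Q$. Put $M_j=(\E\nu_j^p)^{1/p}$. Since $(1+u)^p\le1+2^pu$ on $[0,1]$, we get
$$
M_{j+1}^p\le(M_j/2)^p+QM_j^{p-1}\le(M_j/2+2^{p-1}Q)^p.
$$
The result follows by induction.
\end{proof}

We next show that $A-\Sigma(X)$ is usually dense in all large subgroups at once, except where a sparse subgroup prevents this. For a sequence $X$ of length $k$, let $t(X)$ be the least $t\ge0$ such that
$$
\delta_{A-\Sigma(X)}(H)\ge2^{-3[G:H]-t}
$$
for every large $H$ for which $K(X,H)$ is not $(k+1)$-sparse. The proof below shows that $t(X)$ is finite.

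\begin{lemma}\label{lem:spread}
Let $k\le8L$ and $p=\lceil L^{1/4}\rceil$. If $H_0$ is large and $X$ is uniform in $H_0^k$, then
$$
\big(\E\,2^{p\,t(X)}\big)^{1/p}\le\exp\big(O(L^{1/4}\log L)\big).
$$
\end{lemma}

\begin{proof}
Consider pairs $(R,J)$ in which $R\subseteq\{1,\ldots,k\}$ has at most $Q$ elements, $J\in\cT_k$, and $\delta(J)\ge\vartheta/Q$. Call such a pair \emph{active} if $x_i\in J$ for all $i\notin R$. For an active pair, let $\nu(R,J)$ be the quantity in Lemma~\ref{lem:energy} formed with $B=A\cap J$ and the $x_i$ with $i\notin R$. Let $V$ be the maximum of $2^{-|R|}\nu(R,J)$ over the active pairs, with $V=0$ if there are none.

A given pair is active with probability $[H_0:H_0\cap J]^{-(k-|R|)}$. Conditionally on this, the $x_i$ with $i\notin R$ are independent and uniform in $H_0\cap J$, which has index at most $Q$ in $J$. Also $2^{-k}/\delta(J)\le2Q^2$, and there are at most $(k+1)^Q$ sets $R$. By Lemmas~\ref{lem:tree}$\,(iii)$ and~\ref{lem:energy},
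$$
\E V^p\le\exp(O(Q\log L))\,(2Q^2+2^pQ)^p.
$$
It is therefore enough to prove that $2^{t(X)}\le\max\{1,4Q^2V\}$.

Let $H$ be large, of index $P$, and suppose that $K=K(X,H)$ is not $(k+1)$-sparse. Then $\delta(K)>\vartheta$. Take $J\supseteq K$ from Lemma~\ref{lem:tree}$\,(i)$, and put $B=A\cap J$ and $R=\{i:x_i\notin K\}$. We have $|R|<P$ by Lemma~\ref{lem:sub}$\,(ii)$, and $\delta(J)\ge\delta(K)/Q$. So $(R,J)$ is active. Moreover $|B\cap K|\ge|B|/(2Q)$.

The function $F=2^{-k}\sum_I1_{B-x_I}$, where $I$ runs over all subsets of $\{1,\ldots,k\}$, is supported on $A-\Sigma(X)$. It is an average of translates of the function $f$ that defines $\nu(R,J)$, so
$$
\sum_{g\in G}F(g)^2\le\nu(R,J)\,|B|^2/|J|\le2^PV|B|^2/|H|.
$$
On the other hand, Lemma~\ref{lem:sub}$\,(i)$, applied to the cosets of $H$ in $K$, gives
$$
\sum_{h\in H}F(h)=2^{-k}\sum_I|B\cap(H+x_I)|\ge2^{-P}|B\cap K|\ge\frac{2^{-P}|B|}{2Q}.
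$$
By Cauchy's inequality $\delta_{A-\Sigma(X)}(H)\ge2^{-3P}/(4Q^2V)$, as required.
\end{proof}

The remaining two lemmas of this subsection concern groups with few generators.

\begin{lemma}\label{lem:count}
Fix $T\ge1$ and $\kappa>0$, and suppose that $G$ is generated by $r=o(L)$ elements. Then $G$ has $e^{o(L)}$ subgroups of index at most $T$, and
$$
\sum_{k\ge\kappa L}\frac{L^k}{k!}\sum_{[G:H]>T}[G:H]^{-k}\le e^{L/T+o(L)}.
$$
\end{lemma}

\begin{proof}
We may take $r\ge1$. By the Hermite normal form, the number of subgroups of index $P$ in $\Z^r$ is $\sum_{d_1\cdots d_r=P}d_2d_3^2\cdots d_r^{r-1}\le P^{2r}$. This gives the first claim. It also bounds the inner sum in the second by $2T^{2r+2-k}$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Fix $T$ and an integer $h\ge1$. Let $k\to\infty$, suppose that $G$ is generated by $r=o(k)$ elements, and let $H$ have index at most $T$. Let $x_1,\ldots,x_k$ be independent, each uniform in a prescribed coset of $H$. Let $W$ be the number of nonempty $I$ with $x_I\in A$, and put $\rho=\E W$. Then, for some $c=c(h)>0$ and uniformly in $\rho$,
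$$
\Pr(W=0)=e^{-\rho}+o\big((1+\rho)^{-h}\big)+O(e^{-ck}).
$$
\end{lemma}

\begin{proof}
We first show that, for each fixed $j\ge1$ and some $c_j>0$,
\begin{equation}\label{eq:mom}
\E\,W(W-1)\cdots(W-j+1)=\rho^j+O\big(e^{-c_jk}(1+\rho)^j\big).
\end{equation}
For $I\ne\varnothing$, the probability $f(I)$ that $x_I\in A$ is the density of $A$ in a certain coset of $H$. By Lemma~\ref{lem:sub}$\,(i)$, at least $2^{k-T}$ nonempty sets lead to the same coset. Hence $f(I)\le\xi$, where $\xi=2^{T-k}\rho$.

Let $I_1,\ldots,I_j$ be distinct nonempty sets. The columns of their $j\times k$ incidence matrix generate a lattice $\Lambda\subseteq\Z^j$, and there are $O(1)$ possible lattices. If $\Lambda=\Z^j$, the sums $x_{I_1},\ldots,x_{I_j}$ are independent, and all lie in $A$ with probability $\prod_if(I_i)$.

Suppose that $\Lambda\ne\Z^j$ has rank $d$, and choose $d$ independent rows. The corresponding homomorphism $H^k\to H^d$ has image containing $(\ell H)^d$ for some positive integer $\ell=O(1)$. So the image has index at most $\ell^{rd}=e^{o(k)}$, and the probability that all the sums lie in $A$ is at most $e^{o(k)}\xi^d$. Also $\prod_if(I_i)\le\xi^d$.

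We claim that $|\Lambda\cap\{0,1\}^j|\le2^d-1$. A point of $\Lambda$ is determined by its $d$ chosen coordinates, so otherwise all $2^d$ patterns would occur. If $d=j$, this forces $\Lambda=\Z^j$. If $d<j$, any other coordinate is a linear form in the chosen ones taking only the values $0$ and $1$ on $\{0,1\}^d$. It is then zero or one of the chosen coordinates, which is impossible for distinct nonempty sets. This proves the claim.

At most $(2^d-1)^k$ tuples therefore give the lattice $\Lambda$, and together they contribute $O(e^{o(k)}(1-2^{-d})^k\rho^d)$ to either side of~\eqref{eq:mom}. Tuples with a repeated set contribute $O(\xi\rho^{j-1})$ to $\rho^j$. This proves~\eqref{eq:mom}.

For $\rho\le B$, with $B\ge1$ fixed, \eqref{eq:mom} and Bonferroni's inequalities give $\Pr(W=0)=e^{-\rho}+o(1)$. For $\rho\ge1$, comparison of~\eqref{eq:mom} with the moments of a Poisson variable gives
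$$
\E(W-\rho)^{2h+2}\ll\rho^{h+1}+e^{-ck}\rho^{2h+2}.
$$
So for $\rho>B$ both $\Pr(W=0)$ and $e^{-\rho}$ are $O(B^{-1}\rho^{-h}+e^{-ck})$, with a constant independent of $B$. Now let $B$ tend to infinity slowly.
\end{proof}

\subsection{Analytic results}

We return to $G=(\Z/q\Z)^*$ and $L=\log\log x$. The quantities $\alpha_k$ and $Z$ are formed with $A\cap G$.

\begin{lemma}\label{lem:pnt}
There is an absolute constant $c>0$ such that, for $q\ge3$, $\gcd(a,q)=1$ and $v\ge q^{1/c}$,
$$
\pi(v;q,a)=\frac{\Li v}{\varphi(q)}\Big(1+O\big(e^{-c\log v/\log q}+e^{-c\sqrt{\log v}}\big)\Big).
$$
\end{lemma}

\begin{proof}
Theorem~1.4 of Thorner and Zaman~\cite{TZ}, applied to the $q$th cyclotomic field, gives this with $\Li v\pm\Li(v^\beta)$ in place of $\Li v$ if there is an exceptional real zero $\beta$. By the recent theorem of OpenAI~\cite{OA}, for which see also~\cite{Ba,Ke}, every real zero $\beta<1$ of a real nonprincipal $L$-function modulo $q$ satisfies $(1-\beta)\log q\gg1$. The extra term is thus absorbed in the error.
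\end{proof}

This is our only use of~\cite{OA}, and Section~\ref{sec:rem} explains what can be said without it.

\begin{lemma}\label{lem:NZ}
Under the hypotheses of Theorem~\ref{thm:all},
$$
\cN(x;q,A)=\frac{x}{\log x}\,Z(L)\,(L\log q)^{O(1)}.
$$
\end{lemma}

\begin{proof}
Put $v_0=q^{C}$, with $C$ a large constant. By Lemma~\ref{lem:pnt} and partial summation,
\begin{equation}\label{eq:mert}
\sum_{\substack{v_0<p\le v\\ p\equiv a\bmod q}}\frac1p=\frac{\log\log v-\log\log q+O(1)}{\varphi(q)}\qquad(v\ge v_0).
\end{equation}
Since $\alpha_{k+1}\le\alpha_k$, we have $Z'\le Z$, and so
\begin{equation}\label{eq:lip}
Z(u)\le Z(u+s)\le e^sZ(u)\qquad(u,s\ge0).
\end{equation}

The set $\cN=\cN(q,A)$ contains the divisors of its members. Writing $\log n$ as a sum of the von Mangoldt function over the divisors of $n$, and using Chebyshev's bound, we obtain
$$
\cN(x;q,A)\ll\sqrt x+\frac x{\log x}\sum_{m\in\cN,\ m\le x}\frac1m.
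$$
Each $m$ here is the product of a $v_0$-smooth number, a squarefull number, and distinct primes in $(v_0,x]$ whose classes avoid $A$. By~\eqref{eq:mert} and~\eqref{eq:lip}, the sum is $\ll(\log q)Z(L+O(1))\ll(\log q)Z(L)$. This is the upper bound.

For the lower bound take $n=p_1\cdots p_kp$, where
$$
k\le8L,\qquad v_0<p_i\le x^{1/(32L)},\qquad\sqrt x<p\le x/(p_1\cdots p_k),
$$
and the $k+1$ classes avoid $A$. Each $n$ arises at most $k!$ times. There are $\gg x/(p_1\cdots p_k\varphi(q)\log x)$ choices for $p$ in each reduced class. By~\eqref{eq:mert},
$$
\cN(x;q,A)\gg\frac x{\log x}\sum_{k\le8L}\alpha_{k+1}\frac{L_1^k}{k!},
$$
where $L/3\le L_1\le L$ and $L_1=L-O(\log L+\log\log q)$. The last sum is at least $\alpha_1\ge1/L$, and it is also at least $(Z(L_1)-2)/L$. So it is $\gg Z(L_1)/L$, and~\eqref{eq:lip} completes the proof.
\end{proof}

\begin{lemma}\label{lem:rough}
Fix $\eta,\kappa\in(0,1)$. Put $y=\exp((\log x)^\eta)$ and $L'=(1-\eta)L$, and let $\sqrt x\le v\le x$.
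\begin{itemize}
\item[$(i)$] For any set $\cK$ of positive integers,
$$
\sum_{k\in\cK}\pi_k(v,y)\ll\sqrt v+\frac v{\log x}\sum_{k\in\cK}\frac{(L'+1)^{k-1}}{(k-1)!}.
$$
\item[$(ii)$] If $\kappa L'\le k\le8L'$, then $\pi_k(v,y)\asymp\dfrac v{\log x}\,\dfrac{(L')^k}{k!}$.
\item[$(iii)$] Suppose that $\log\log q=o(L)$, $k\le8L$ and $B\subseteq G$. Among the integers counted by $\pi_k(v,y)$, the number whose prime factors have classes avoiding $B$ is
$$
\alpha_k(B)\,\pi_k(v,y)+O\big(v(\log x)^{-3}\big),
$$
where $\alpha_k(B)$ is the probability $\alpha_k$ formed with $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ follows on writing $\log n=\sum_{p\mid n}\log p$ and using the bounds of Chebyshev and Mertens. It contains the upper bound in $(ii)$.

For the lower bound, choose $k-1$ primes independently from $(y,x^{1/1000}]$, with probabilities proportional to $1/p$. The sum of $1/p$ over this range is $L'-O(1)$, and the logarithm of the product has mean at most $(\log x)/100$. So with probability at least $1/2$ the primes are distinct and have product at most $x^{1/8}$. Adjoining one prime greater than $x^{1/4}$, we obtain $\gg(v/\log x)(L'-O(1))^{k-1}/(k-1)!$ integers, which is enough.

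For $(iii)$, put $\Delta=(\log x)^{-4}$ and divide $(y,\infty)$ into intervals whose endpoints have ratio $1+\Delta$. By Lemma~\ref{lem:pnt}, the primes in each interval are equidistributed among the reduced classes with relative error $O(\Delta)$. Only $O(v\Delta L)$ integers up to $v$ have two prime factors in the same interval. Sort the others into boxes, according to the $k$ intervals containing their prime factors. Those belonging to a box that contains an integer above $v$ lie in $(v(1+\Delta)^{-k},v]$, so there are $O(v\Delta L)$ of them. In each remaining box, the proportion avoiding $B$ is $(1+O(k\Delta))\alpha_k(B)$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:group}}

We start with the lower bound. Let $k\ge1$ and let $X$ be uniform in $G^{k-1}$. Let $W$ be the number of $H\in\cM_k$ containing all the terms of $X$ if $X$ avoids $A$, and let $W=0$ otherwise. Given that $X\in H^{k-1}$, each nonempty subsum is uniform in $H$, so $X$ avoids $A$ with probability at least $1-2^{k-1}\delta(H)\ge1/2$. Writing $\mu=\sum_{H\in\cM_k}[G:H]^{-(k-1)}$, we have $\E W\ge\mu/2$. By parts $(ii)$ and $(iii)$ of Lemma~\ref{lem:tree},
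$$
\E W^2\le\sum_{H\in\cM_k}[G:H]^{-(k-1)}\sum_{J\in\cM_k}[H:H\cap J]^{-(k-1)}\le\mu\exp(O(\log^2L)).
$$
Cauchy's inequality now gives
\begin{equation}\label{eq:low}
\sum_{H\in\cM_k}[G:H]^{-k}\le\mu\le\alpha_{k-1}\exp(O(\log^2L)).
\end{equation}
Since $\cM_0=\{G\}$ and $Z\ge1$, it follows that
\begin{equation}\label{eq:Z0Z}
Z_0\le Z\exp(O(\log^2L)).
\end{equation}

We turn to the upper bound. The sequences of length greater than $8L$ have total weight at most $e^{-L}$. Let $X$ avoid $A$, with $|X|\le8L$. Choose a longest subsequence $X'$ that lies in an $|X'|$-sparse subgroup; the empty subsequence has this property. Put $k=|X'|$, so that $X'$ lies in some $H_0\in\cM_k$. Let $Y$ consist of the remaining terms, and write $\ell(X)=|Y|$.

We claim that $Y$ belongs to the family $\cY$ of Lemma~\ref{lem:cont}, with $S=A-\Sigma(X')$ and $t=t(X')$. Certainly $Y$ avoids $S$. Let $H$ be large, of index $P$, and put $K=K(X',H)$. If $K$ is not $(k+1)$-sparse, then $\delta_S(H)\ge2^{-3P-t}$ by the definition of $t(X')$. Suppose that $K$ is $(k+1)$-sparse. By Lemma~\ref{lem:sub}$\,(ii)$, it contains at least $k-P+1$ terms of $X'$. If $H$ contained $P$ terms of $Y$, then $K$ would contain $k+1$ terms of $X$, contrary to the choice of $X'$. This proves the claim.

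There are $\binom{|X|}k$ ways to interleave $X'$ and $Y$, and $\binom{|X|}kw(X)=w(X')w(Y)$. Summing over the sequences $X$ that avoid $A$ and have $|X|\le8L$, we obtain from Lemma~\ref{lem:cont}
$$
\sum_X2^{\ell(X)}w(X)\le\sum_{k\le8L}\frac{L^k}{k!}\sum_{H_0\in\cM_k}[G:H_0]^{-k}\ \E\exp\big(O(Q+t(X')\log^2L)\big),
$$
where $X'$ is uniform in $H_0^k$. By Lemma~\ref{lem:spread} and H\"older's inequality, each expectation is at most $\exp(O(Q+L^{1/4}\log^3L))$. Therefore
$$
\sum_X2^{\ell(X)}w(X)\le Z_0\,e^{O(Q)}.
$$
This proves the upper bound for $Z$. Together with~\eqref{eq:Z0Z}, it also shows that the sequences with $\ell(X)>CQ$ have weight at most $\frac12e^{-Q}Z$ when $C$ is a large enough constant. This is the second assertion.

\subsection{Proof of Theorem~\ref{thm:all}}\label{sec:pf1}

The theorem follows at once from Lemma~\ref{lem:NZ} and Theorem~\ref{thm:group}.

To deduce Corollary~\ref{cor:exp}, we must show that $\log Z=(1-\theta+o(1))L$. The group $G$ is generated by $\omega(q)+1=o(L)$ elements. Fix $T$ large and $\kappa$ small. For $H$ of index $P\le T$, Stirling's formula gives
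$$
Z_H:=\sum_{2^k\delta(H)\le1}\frac{(L/P)^k}{k!}=\exp\Big(\frac LP\big(1-\Phi(Pu_H)\big)+O(\log L)\Big).
$$
If $k\ge1$ and $2^k\delta(H)\le1$, then $k-1$ random elements of $H$ avoid $A$ with probability at least $1/2$. Hence $Z\gg Z_H/L$. In the other direction, Lemma~\ref{lem:count} and~\eqref{eq:low} give
$$
Z_0\le e^{o(L)}\Big(\max_{[G:H]\le T}Z_H+e^{L/T}+\sum_{k<\kappa L}\frac{L^k}{k!}\Big).
$$
Subgroups of index greater than $T$ affect $\theta$ by at most $1/T$. We finish by applying Theorem~\ref{thm:group} and letting $T\to\infty$ and $\kappa\to0$.

\subsection{Proof of Theorem~\ref{thm:asym}}

Put $\eta=\eps/3$ and $T=2/\eta=6/\eps$. Fix $\kappa\in(0,1)$ so small that
\begin{equation}\label{eq:kappa}
\sum_{k\le2\kappa L}\frac{(L+1)^k}{k!}\le e^{\eta L/2}
\end{equation}
for all large $L$. We first prove the corresponding result for groups, in additive notation. The definition~\eqref{eq:Fk} makes sense in any finite abelian group.

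\begin{lemma}\label{lem:model}
If $G$ is generated by $o(L)$ elements, then uniformly for $A\subseteq G$,
$$
\sum_{\kappa L\le k\le8L}\frac{L^k}{k!}\,\big|\alpha_k-F_k(A)\big|=o(Z)+O(e^{\eta L}).
$$
\end{lemma}

\begin{proof}
Write $w_k=L^k/k!$, let $\cI$ be the range of $k$ in the statement, and put $F=\sum_{k\in\cI}w_kF_k(A)$. For $H$ of index $P\le T$, let $\cC(H)$ be the set of sequences $X$ with $K(X,H)=H$. These are the sequences whose nonzero images in $G/H$, taken in order, form a tuple $E\in\cE(H)$. A uniform sequence of length $k$ produces a given $E$ of length $b$ with probability $\binom kbP^{-k}$. In particular, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:Ftriv}
0\le F_k(A)\le e^{o(L)}\qquad(k\ge0).
\end{equation}

Call $(H,k)$ \emph{relevant} if $[G:H]\le T$, $k\in\cI$ and $2^k\delta(H)\le2^{L^{2/3}}$. For a relevant pair, put $j=k-\lceil L^{2/3}\rceil-1$. Then $j$ random elements of $H$ avoid $A$ with probability at least $1/2$, so $w_jP^{-j}\le2Z$. Also $w_k\le w_j\exp(O(L^{2/3}))$. Hence
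\begin{equation}\label{eq:rel}
\sum_{(H,k)\text{ relevant}}w_k[G:H]^{-k}\le Ze^{o(L)}.
\end{equation}
Let $\beta_k$ be the sum, over those $H$ for which $(H,k)$ is relevant, of the probability that a uniform sequence of length $k$ avoids $A$ and lies in $\cC(H)$. We compare $\beta_k$ first with $F_k(A)$ and then with $\alpha_k$.

\smallskip
\emph{Comparison with $F_k(A)$.} Since $\sigma_A(E)\ge\delta(H)$, the pairs that are not relevant contribute at most $\exp(2L-2^{L^{2/3}-T})=o(1)$ to $F$. Now fix $H$ and $E$, and put
$$
a_k=w_k\binom kbP^{-k},\qquad u_k=2^{k-b}\sigma_A(E).
$$
Condition on cosets modulo $H$ that produce $E$. The mean $\rho$ in Lemma~\ref{lem:poisson} is then $u_k-\delta(H)$, which lies between $(1-2^{b-k})u_k$ and $u_k$. So the conditional probability of avoiding $A$ is
$$
e^{-u_k}+o\big((1+u_k)^{-h}\big)+O(e^{-ck}),
$$
where we fix $h$ with $2^h\ge4/\kappa$. By~\eqref{eq:rel}, the last error contributes $o(Z)$ in all.

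For $k\in\cI$ we have $u_{k+1}=2u_k$ and $a_{k+1}/a_k=L/(P(k+1-b))\le2/\kappa$. Thus $a_ku_k^{-h}$ decreases geometrically once $u_k>1$. The sum of $a_k(1+u_k)^{-h}$ over such $k$ is therefore $O(a_{k_1})$, where $k_1$ is the first of them in $\cI$. Either $k_1$ is the least element $k_0$ of $\cI$, or $u_{k_1-1}\le1$ and $a_{k_1}\ll a_{k_1-1}$. Consequently
$$
\sum_{k\in\cI}a_k(1+u_k)^{-h}\ll w_{k_0}+\sum_{k\in\cI}a_ke^{-u_k}.
$$
There are $e^{o(L)}$ pairs $(H,E)$, and $w_{k_0}\le e^{\eta L/2}$ by~\eqref{eq:kappa}. We conclude that
\begin{equation}\label{eq:cmp1}
\sum_{k\in\cI}w_k|\beta_k-F_k(A)|=o(F+Z)+O(e^{\eta L}).
\end{equation}

\smallskip
\emph{Sequences counted more than once.} Suppose that $(H,k)$ and $(H',k)$ are relevant and $H\not\subseteq H'$. A sequence in $\cC(H)\cap\cC(H')$ has all but at most $2T$ of its terms in $H\cap H'$, whose index is at least $2[G:H]$. This has probability $O(k^{2T}2^{-k}[G:H]^{-k})$. By Lemma~\ref{lem:count} and~\eqref{eq:rel}, the total weight of these intersections, summed over $H$, $H'$ and $k$, is $o(Z)$.

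\smallskip
\emph{Sequences not counted.} Let $X$ avoid $A$ and have length $k\in\cI$, and suppose that it lies in no $\cC(H)$ with $(H,k)$ relevant. By Theorem~\ref{thm:group}, after discarding weight $o(Z)$ we may assume that $X$ consists of $j$ terms from some $H_0\in\cM_j$ and $O(\sqrt L)$ further terms. For given $j$ and $H_0$, all sequences of this shape, whether or not they avoid $A$, have total weight at most
\begin{equation}\label{eq:shape}
w_j[G:H_0]^{-j}\exp\big(O(\sqrt L\log L)\big).
\end{equation}
As $j\ge\kappa L/2$, Lemma~\ref{lem:count} shows that the subgroups $H_0$ of index greater than $T$ contribute at most $e^{L/T+o(L)}\ll e^{\eta L}$.

Suppose that $[G:H_0]\le T$, and condition on the cosets of the terms modulo $H_0$. These determine whether $X$ has the above shape, and they determine $K=K(X,H_0)$. Since $X\in\cC(K)$, we need only consider the case in which $(K,k)$ is not relevant. Lemma~\ref{lem:sub}$\,(i)$ then gives
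$$
\rho\ge2^{k-T}\delta(K)\ge2^{L^{2/3}-T}.
$$
By Lemma~\ref{lem:poisson}, the conditional probability of avoiding $A$ is $O(2^{-L^{2/3}})$. The sum of~\eqref{eq:shape} over $j$ and $H_0$ is at most $Z\exp(O(\sqrt L\log L))$, by~\eqref{eq:Z0Z}. So these sequences contribute $o(Z)$.

\smallskip
The last two steps show that $\sum_{k\in\cI}w_k|\alpha_k-\beta_k|=o(Z)+O(e^{\eta L})$. Combining this with~\eqref{eq:cmp1}, we find first that $F\ll Z+e^{\eta L}$, and then the lemma.
\end{proof}

We now prove the theorem. Put $L'=(1-\eta)L$, and let $\cI$ denote the range $\kappa L'\le k\le8L'$. Write each $n\le x$ as $mn'$, where $m$ is $y$-smooth and $n'$ has no prime factor up to $y$. Note that $y>q$ for large $x$.

There are $O(x/y)$ integers for which $n'$ is not squarefree. By Rankin's method, there are $O(x^{1-1/(2\log y)}\log y)$ with $m>\sqrt x$. The sum of $1/m$ over all $y$-smooth $m$ is $O(\log y)$. So Lemma~\ref{lem:rough}$\,(i)$ and~\eqref{eq:kappa} show that, of the remaining integers, $O(x(\log x)^{-1+3\eta/2})$ have $\omega(n')\notin\cI$. In view of~\eqref{eq:Ftriv}, we may therefore restrict both sides of the asserted formula to $m\le\sqrt x$ and $k\in\cI$, at the cost of an error $O(x(\log x)^{-1+\eps})$.

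When $n'$ is squarefree, $n$ lies in $\cN(q,A)$ if and only if $m$ does and the classes of the prime factors of $n'$ avoid $A_m$. Let $m$ run over the $y$-smooth members of $\cN(q,A)$ up to $\sqrt x$. Lemma~\ref{lem:rough}$\,(iii)$ gives
\begin{equation}\label{eq:S}
\cN(x;q,A)=S+O\big(x(\log x)^{-1+\eps}\big),\qquad S=\sum_m\sum_{k\in\cI}\pi_k(x/m,y)\,\alpha_k(A_m).
\end{equation}

The group $G$ is generated by $o(L')$ elements, so Lemma~\ref{lem:model} applies with $L'$ and $A_m$ in place of $L$ and $A$. By~\eqref{eq:kappa}, the terms with $k\notin\cI$ contribute $O(e^{\eta L'})$ to the corresponding sum $Z$. Hence
$$
\sum_{k\in\cI}\frac{(L')^k}{k!}\,|\alpha_k(A_m)-F_k(A_m)|=o\Big(\sum_{k\in\cI}\frac{(L')^k}{k!}\,\alpha_k(A_m)\Big)+O\big((\log x)^\eta\big),
$$
uniformly in $m$. Multiply by $x/(m\log x)$, use Lemma~\ref{lem:rough}$\,(ii)$ on both sides, and sum over $m$. The result is
$$
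\sum_m\sum_{k\in\cI}\pi_k(x/m,y)\,|\alpha_k(A_m)-F_k(A_m)|=o(S)+O\big(x(\log x)^{-1+2\eta}\big).
$$
Together with~\eqref{eq:S}, this proves the theorem.

\section{Concluding remarks}\label{sec:rem}

\noindent(1)\quad The term $\sqrt{\log\log x}$ in Theorem~\ref{thm:all}: Let $q$ be a prime with $L\le q\le2L$, and let $A=\{1\}$. As in Corollary~\ref{cor:zsf}, we have $Z_0=\exp(O(\log^2L))$. If $g$ is a primitive root, the classes $g^{j_1},\ldots,g^{j_k}$ avoid $A$ whenever the $j_i$ are positive with sum at most $q-2$. So $\alpha_k\ge\binom{q-2}k(q-1)^{-k}$, which is $\gg1/k!$ for $k=\lfloor\sqrt L\rfloor$. By Lemma~\ref{lem:NZ},
$$
\cN(x;q,A)\ge\frac x{\log x}\,Z_0\exp\big((2+o(1))\sqrt L\big).
$$
The same example shows that the error in Theorem~\ref{thm:group} is sharp.

\smallskip
\noindent(2)\quad The term $\log\log q$: Let $q$ be a prime with $2^{20L}\le q\le\exp(\sqrt{\log x})$, and let $A$ consist of the classes of the integers in $[2,\sqrt q]$. Then $G$ is $k$-sparse for $k\le8L$, so $Z_0\gg\log x$. The sieve, however, gives $\cN(x;q,A)\ll x/\log q$.

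\smallskip
\noindent(3)\quad Moduli with many prime factors: The number of subgroups in $\cM_k$ can affect the exponent of $\log x$. Fix $0<u<1/2$, let $q$ be the product of the first $r=\lfloor uL\rfloor$ odd primes, and let $A$ be the set of reduced classes that are quadratic non-residues modulo each of them. Then $\cM_k=\{G\}$ for $k\le r$, while for $k>r$ the family $\cM_k$ consists of $2^{r-1}$ subgroups of index two. Theorem~\ref{thm:all} gives
$$
\cN(x;q,A)=x(\log x)^{-1/2+u\log2+o(1)}.
$$
This exceeds the value that Corollary~\ref{cor:exp} would predict, so the condition on $\omega(q)$ there cannot be dropped.

\smallskip
\noindent(4)\quad Exceptional zeros: Without~\cite{OA}, Lemma~\ref{lem:pnt} and all that follows remain true if $\log q$ is replaced, in hypotheses and error terms, by $\max\{\log q,1/(1-\beta)\}$, where $\beta$ is the exceptional zero when there is one. By Siegel's theorem, this leaves Theorem~\ref{thm:asym} and Corollary~\ref{cor:exp} intact for $q\le(\log x)^C$. Theorem~\ref{thm:group} and Corollary~\ref{cor:zsf} use no information about primes.

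\smallskip
\noindent(5)\quad What is left open: Theorem~\ref{thm:asym} gives no asymptotic formula when $\cN(x;q,A)=x(\log x)^{-1+o(1)}$. The first remark shows that configurations which do not come from subgroups can dominate in that range. For an arbitrary set $A$, we do not know the coefficient of $\sqrt L$ that should replace the error term of Theorem~\ref{thm:group}.

\end{document}
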